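\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lk}{lk}
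\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[Non-vanishing over abelian extensions of odd degree]{Simultaneous non-vanishing of modular $L$-values over abelian extensions of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any finite abelian group of odd order. Given finitely many newforms of even weight with non-zero central values, we construct many $G$-extensions of $\Q$ over which all the central values remain non-zero. Nothing is assumed about the residual Galois representations. We obtain the following consequences:
\begin{itemize}
\item Every modular abelian variety of analytic rank zero keeps analytic rank zero over infinitely many $G$-extensions. For a general such variety, this was known only when the primes dividing $|G|$ are large.
\item Counted by discriminant, these extensions are as numerous as all $G$-extensions, up to a power of the logarithm.
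\item Forms with vanishing central value can be included if Kato's main conjecture holds for them at the augmentation ideal.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
\subsubsection{}
The conjectures of David--Fearnley--Kisilevsky \cite{DFK} predict that the central value of the $L$-function of an elliptic curve rarely vanishes after a twist by a character of fixed odd prime order. Even the first moment of such a family is out of reach. The same is true, with more force, for a product of several $L$-functions. Products cannot be avoided, however, if one wants to control a non-simple abelian variety, or a single elliptic curve over a non-cyclic extension.

Recall that an abelian variety over $\Q$ is \textbf{modular} if it is a quotient of some $J_1(N)$. For a non-trivial finite abelian group $G$, let $p_0$ be the least prime factor of $|G|$ and put
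\[ a(G)=\frac{p_0}{|G|(p_0-1)}. \]
The number of $G$-extensions of $\Q$ with discriminant at most $X$ has the order of $X^{a(G)}$ times a power of $\log X$ \cite{Wright}.

\begin{thm}\label{thm:intro}
Let $A/\Q$ be a modular abelian variety with $L(A,1)\neq 0$, and let $G\neq 1$ be a finite abelian group of odd order. Then there are $\gg X^{a(G)}/\log X$ Galois extensions $F/\Q$ with group $G$ and discriminant at most $X$ such that $L(A/F,1)\neq 0$ and $A(F)$ is finite.
\end{thm}

Fischer and Nordentoft \cite{FN} proved this when all the prime factors of $|G|$ are sufficiently large in terms of $A$.

\subsubsection{}
The existing method \cite{FKK,KN,FN} twists by characters of $p$-power order ramified at \emph{orderly} primes. These are the primes $\ell\equiv 1\pmod p$ whose Frobenius has no eigenvalue $1$ on any of the mod $p$ representations involved. Their Euler factors are units, so the twisted $L$-values form a $p$-adic measure. Orderly primes need not exist. There are none for $X_0(11)$ at $p=5$, and there may be none for three absolutely irreducible representations \cite{FN}.

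We do not use orderly primes for the twists. We separate the $L$-value into a Selmer group and the defect of Kato's divisibility, and prove two statements.
\begin{enumerate}
\item The defect is always the valuation of an element of an integral group ring (Theorem \ref{thm:defect}).
\item Finitely many Selmer groups can be killed by one twist of order $p^m$ without making finitely many such elements vanish (Theorem \ref{thm:selmer}).
\end{enumerate}

\subsection{The main theorem}
\subsubsection{}\label{sss:notation}
Let $f$ be a newform of even weight $2r$, of any level and character, and let $p$ be an odd prime. Choose an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$ and a large finite extension $\Phi/\Q_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. We normalize $\val(\varpi)=1$. Let $V_f$ be the representation $V_\Phi(f^*)(r)$ of \cite{Kato}, whose zeta elements see $L(f,r)$. We identify Dirichlet and Galois characters so that $V_f\otimes\chi=V_{f\otimes\chi}$.

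We say that $\mathrm{MC}(f,p)$ holds if, for some embedding, Kato's main conjecture \cite[Conj.~12.10]{Kato} for $V_f$ holds at the augmentation ideal of the Iwasawa algebra; see \eqref{eq:MC}. It holds for every odd $p$ when $L(f,r)\neq 0$.

\begin{thm}\label{thm:main}
Let $f_1,\dots,f_n$ be newforms of even weights $2r_1,\dots,2r_n$, and let $G\neq1$ be a finite abelian group of odd order. Assume $\mathrm{MC}(f_i,p)$ for all $i$ and all primes $p$ dividing $|G|$.
\begin{enumerate}
\item There are $\gg X^{a(G)}/\log X$ extensions $F/\Q$ with group $G$ and discriminant at most $X$ such that $L(f_i,\chi,r_i)\neq0$ for all $i$ and all characters $\chi\neq1$ of $\Gal(F/\Q)$.
\item There are $\gg X/\log X$ Dirichlet characters $\chi$ of order $|G|$ and conductor at most $X$ such that $L(f_i,\chi,r_i)\neq0$ for all $i$.
\end{enumerate}
In both statements, any given finite set of primes can be required to split completely.
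\end{thm}
\begin{proof}
See \S\ref{sec:main}.
\end{proof}

\begin{cor}
Let $E_1,\dots,E_n$ be elliptic curves over $\Q$ of arbitrary ranks. Let $G\neq 1$ be a finite abelian group of order prime to $6$. Suppose that each $E_i$ has good ordinary reduction at $p$ and irreducible $E_i[p]$ for every $p$ dividing $|G|$. Then there are $\gg X^{a(G)}/\log X$ extensions with group $G$ and discriminant at most $X$ in which neither the analytic rank nor the Mordell--Weil rank of any $E_i$ grows.
\end{cor}
\begin{proof}
The main conjecture holds after inverting $p$ by \cite{BCS}, and it is equivalent to Kato's by \cite[\S17.13]{Kato}. Apply Theorem \ref{thm:main} and \cite[Cor.~14.3]{Kato}.
\end{proof}

\subsubsection{}
We do not treat groups of even order. Applying Theorem \ref{thm:main} to the twists of the $f_i$ reduces the existence statement of Theorem \ref{thm:intro} for a general abelian group to its Sylow $2$-subgroup. Our argument needs $p\neq2$ in an essential way in \S\ref{ss:commutator}.

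\subsection{The two ingredients}
\subsubsection{}
Fix an odd prime $p$, an integer $m\geq1$ and a primitive $p^m$-th root of unity $\zeta\in\cO$. Let $S$ be a finite set of primes containing $p$ and the primes dividing the levels. Let $\cX_S$ be the group of characters $G_\Q\to\langle\zeta\rangle$ which are trivial on the decomposition groups $D_w$ for all $w\in S$.

A function $\dd:\cX_S\to\Z_{\geq0}\cup\{\infty\}$ is a \textbf{valuation function} if for every finite subgroup $H\subset\cX_S$ there is $u\in\cO[\widehat H]$ with $\dd(\chi)=\val u(\chi)$ for all $\chi\in H$. We write $\Sel$ for the Bloch--Kato Selmer group with coefficients in $\Phi$.

\begin{thm}\label{thm:defect}
Let $f$ be a newform of weight $2r$. If $S$ is large enough, there is a valuation function $\dd_f$ on $\cX_S$ with the following properties.
\begin{enumerate}
\item If $\mathrm{MC}(f,p)$ holds for the chosen embedding, then $\dd_f(1)<\infty$.
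\item If $\dd_f(\chi)<\infty$ and $\Sel(V_f\otimes\chi)=0$, then $L(f,\chi,r)\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
See \S\ref{sec:defect}.
\end{proof}

\subsubsection{}
Let $V_i=V_{f_i}$ for $1\leq i\leq n$, and let $\dd_1,\dots,\dd_n$ be valuation functions. A character $\chi\in\cX_S$ of order $p^m$ is \textbf{good} if $\dd_i(\chi^j)<\infty$ for all $i$ and $j$. It is \textbf{perfect} if moreover $\Sel(V_i\otimes\chi^j)=0$ for all $i$ and all $j\not\equiv0\pmod{p^m}$.

\begin{thm}\label{thm:selmer}
If $\dd_i(1)<\infty$ for all $i$, then there are $\gg X/\log X$ perfect characters of conductor at most $X$.
\end{thm}
\begin{proof}
See \S\ref{sec:selmer}. The tools are prepared in \S\ref{sec:blocks} and \S\ref{sec:matrices}.
\end{proof}

\subsection{Comparison with related results}
\subsubsection{Twists of fixed order}
Fearnley--Kisilevsky--Kuwata \cite{FKK} treated one elliptic curve of analytic rank zero and characters of large prime order. Kriz--Nordentoft \cite{KN} introduced horizontal $p$-adic $L$-functions, and obtained simultaneous non-vanishing when joint orderly primes exist. Fischer--Nordentoft \cite{FN} showed that they exist for large $p$, and for every $p$ in the case of two absolutely irreducible residual representations. In those cases their count is slightly better than ours, with $(\log X)^\kappa$ for some $\kappa<1$ in place of $\log X$, and $p=2$ is allowed.

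For quadratic twists of elliptic curves, simultaneous non-vanishing follows from the density theorem announced in \cite{OAG}. On the algebraic side, Mazur--Rubin \cite{MR} proved Diophantine stability for simple abelian varieties at a positive density of primes $p$.

\subsubsection{The main conjecture}
For an elliptic curve with surjective mod $p$ representation, $p\geq5$, and Manin constant prime to $p$, Kim \cite{Kim} showed that the main conjecture at the augmentation ideal is equivalent to the non-vanishing of some Kurihara number. Our hypothesis $\mathrm{MC}(f,p)$ is this localized statement.

The group ring element in Theorem \ref{thm:defect} is the analogue of the interpolation element used for quadratic twists in \cite{OAG} and by Burungale--Tian \cite{BT}. In \cite{BT} its integrality comes from Kato's divisibility and the vanishing of a $\mu$-invariant. We follow that argument away from $p$. In place of the vanishing of the $\mu$-invariant, we use a patching argument in the style of Taylor--Wiles \cite{TW}. The choice of a tame direction by a Heisenberg commutator also appears in \cite{OAS}.

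\subsubsection{Selmer groups in twist families}
Comparing Selmer groups on a cube of twists through iterated commutators is the method of Smith \cite{Smith}. His distribution theorems have hypotheses on the residual module, so we prove directly the existence statement that we need. Using several primes to absorb an uncontrolled self-linking number goes back to Khare--Larsen--Ramakrishna \cite{KLR}.

\section{Zeta elements in group rings: Proof of Theorem \ref{thm:defect}}\label{sec:defect}
\subsection{Galois representations and zeta elements}
\subsubsection{}
We write $G_\Sigma$ for the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$, and $M^*$ for the dual of $M$ twisted by the cyclotomic character. We use Poitou--Tate duality and the Euler characteristic formula \cite[Ch.~I]{Milne}.

The representation $V=V_f$ is odd and absolutely irreducible. Purity and local-global compatibility \cite{Carayol,Saito} give
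\begin{equation}\label{eq:purity}
\rH^0(\Q_w,V\otimes\chi)=\rH^2(\Q_w,V\otimes\chi)=0
\end{equation}
for all primes $w$ and all $\chi$ of finite order. Thus $\rH^1(\Q_w,V\otimes\chi)=0$ for $w\neq p$. They also show that $\rH^1_f(\Q_p,V)=\ker(\exp^*)$ is a line in the plane $\rH^1(\Q_p,V)$. Hence, for $\chi\in\cX_S$, the group $\Sel(V\otimes\chi)$ is the kernel of $\exp^*$ on $\rH^1(G_\Sigma,V\otimes\chi)$, for any finite $\Sigma\supset S$ containing the ramified primes. By duality,
\begin{equation}\label{eq:GW}
\dim\Sel(V\otimes\chi)=\dim\Sel(V^*\otimes\chi^{-1}).
\end{equation}

\subsubsection{}
Let $\Lambda=\cO[[t]]$ be the Iwasawa algebra of the cyclotomic $\Z_p$-extension of $\Q$, with augmentation ideal $(t)$. For a finite abelian $p$-extension $F/\Q$ unramified at $S$, put $R_F=\Lambda[\Gal(F/\Q)]$, with the inverse tautological Galois action. Let $\Sigma_F$ be the union of $S$ and the primes ramified in $F$.

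Let $\delta\in\Lambda$ be the product of characteristic power series of the torsion modules $\rH^2(\Q_w,T\otimes\Lambda)$ for $w\in S$, where $T$ is the lattice below. By \eqref{eq:purity}, $\delta(0)\neq0$.

\begin{thm}[Kato]\label{thm:kato}
If $S$ is large enough, there are a stable lattice $T\subset V$ and classes $z_F\in\rH^1(G_{\Sigma_F},T\otimes R_F)$ as follows.
\begin{enumerate}
\item For $F\subset F'$, the image of $z_{F'}$ is $z_F\prod_{\ell\in\Sigma_{F'}\setminus\Sigma_F}\det(1-\ell^{-1}\mathrm{Fr}_\ell\mid T\otimes R_F)$.
\item Let $\chi\in\cX_S$ cut out the field $F$. Put $\mathbf{H}^i(\chi)=\rH^i(G_{\Sigma_F},T\otimes\chi\otimes\Lambda)$, and let $z(\chi)\in\mathbf{H}^1(\chi)$ be the image of $z_F$. Then $\mathbf{H}^2(\chi)$ is torsion, $\mathbf{H}^1(\chi)$ is torsion-free of rank one, and $z(\chi)\neq0$. For every height one prime $\fp\not\ni p$,
\[ \len\mathbf{H}^2(\chi)_\fp\leq\len\bigl(\mathbf{H}^1(\chi)/\Lambda z(\chi)\bigr)_\fp+\mathrm{ord}_\fp\,\delta. \]
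\item The specialization of $z(\chi)$ at $t=0$ has non-zero dual exponential if and only if $L(f,\chi,r)\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
Take the $(c,d)$-zeta elements of \cite[\S8]{Kato} with parameter $r'=r$ and symbol $a(A)$. Choose the symbol so that its component of the relevant sign is non-zero \cite[Thm.~13.5]{Kato}. Take $c,d>1$ prime to $6p$ and congruent to $1$ modulo $A$ times the level, and put the primes dividing $cdA$ in $S$. Then (1) is \cite[Prop.~8.12]{Kato}.

By the reciprocity law \cite[Thms.~6.6, 9.7 and \S\S13.9--13.10]{Kato}, $z(\chi)$ is a generator of Kato's rational zeta module for the twist, multiplied by the Euler factors at $S\setminus\{p\}$ and by a smoothing factor. These factors are non-zero at $t=0$, the last having the value $(c^2-c)(d^2-d)$. Now (2) and (3) follow from \cite[Thms.~12.4, 12.5]{Kato}. The local terms at $S$ are accounted for by $\delta$, since $\chi$ is trivial there. Those at the primes where $\chi$ ramifies are killed by a power of $p$.
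\end{proof}

By the same description of $z(1)$, the hypothesis $\mathrm{MC}(f,p)$ reads
\begin{equation}\label{eq:MC}
\len\mathbf{H}^2(1)_{(t)}=\len\bigl(\mathbf{H}^1(1)/\Lambda z(1)\bigr)_{(t)}.
\end{equation}
If $L(f,r)\neq0$, the right side is zero by (3), and then so is the left side by (2).

\subsection{The defect}
Let $H\subset\cX_S$ be a finite subgroup, $F$ the field it cuts out, $R=R_F$ and $\Sigma=\Sigma_F$. The complex $C=R\Gamma(G_\Sigma,T\otimes R)$ is perfect. Over the total quotient ring $Q$ of $R$ it is a free module of rank one in degree one. Thus $\det_R^{-1}C$ is a free $R$-submodule of $\rH^1(C)\otimes Q$. Let $\bu\in Q$ be the coordinate of $z_F$ with respect to a basis of it.

For $\chi\in H$ and every height one prime $\fp$ of $\Lambda$, the $\chi$-component of $\bu$ satisfies
\begin{equation}\label{eq:divisor}
\mathrm{ord}_\fp\,\bu(\chi)=\len\bigl(\mathbf{H}^1(\chi)/\Lambda z(\chi)\bigr)_\fp-\len\mathbf{H}^2(\chi)_\fp.
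\end{equation}
Indeed, a prime $\ell\in\Sigma\setminus S$ at which $\chi$ is unramified changes the zeta element and the determinant by the same Euler factor. In particular, the ideal $\bu(\chi)\Lambda$ does not depend on $H$. Theorem \ref{thm:kato}.(2) gives $\delta\bu\in R[1/p]$.

\begin{prop}\label{prop:mu}
We have $\bu\in R_{(\varpi)}:=\Lambda_{(\varpi)}[\Gal(F/\Q)]$.
\end{prop}

Granting this, $\delta\bu\in R$. Hence $\dd_f(\chi)=\val\bigl((\delta\bu)(\chi)|_{t=0}\bigr)$ is a valuation function. By \eqref{eq:divisor}, it is finite exactly when the two lengths at $\fp=(t)$ agree. This proves Theorem \ref{thm:defect}.(1).

If $\Sel(V\otimes\chi)=0$, then $\exp^*$ is injective on $\rH^1(G_\Sigma,V\otimes\chi)$. By the Euler characteristic formula this group is a line and $\rH^2(G_\Sigma,V\otimes\chi)=0$. So $\mathbf{H}^2(\chi)_{(t)}=0$. If also $\dd_f(\chi)<\infty$, then $z(\chi)$ generates $\mathbf{H}^1(\chi)_{(t)}$, and its specialization is non-zero. Theorem \ref{thm:kato}.(3) now gives Theorem \ref{thm:defect}.(2).

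\subsection{Proof of Proposition \ref{prop:mu}}
Put $\Tb=T/\varpi T$, $\Lb=\F[[t]]$, $\Bbbk=\F((t))$ and $M=T\otimes\Lb$. The local ring $R_{(\varpi)}$ has residue field $\Bbbk$. We may assume that $\Tb$ is reducible or absolutely irreducible.

In the first case $\rH^2(G_\Sigma,M)$ is finite by the Ferrero--Washington theorem \cite{FW}. Then $C\otimes R_{(\varpi)}$ is free of rank one in degree one, and the claim is clear. From now on $\Tb$ is absolutely irreducible. The complex $C$ is represented by a matrix $A:R^{s+1}\to R^s$ in degrees $1$ and $2$. We may assume that $z_F=\bu\,\Delta(A)$, where $\Delta(A)$ is the vector of signed maximal minors.

\subsubsection{}
Put $H_1=\rH^1(G_\Sigma,M)\otimes\Bbbk$ and $H_2=\Hom_{\Lb}(\rH^2(G_\Sigma,M),\Bbbk)$. No prime splits completely in the cyclotomic tower, so the local groups $\rH^0(\Q_w,M^*)$ vanish. Duality therefore identifies $H_2$ with the space of classes in $\rH^1(G_\Sigma,M^*)\otimes\Bbbk$ which are locally trivial on $\Sigma$.

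Let $N\subset G_\Sigma$ be the kernel of the action on $\Tb\oplus\mu_{p^\infty}$. A central element of $G_\Sigma/N$ acts on $M$ and $M^*$ by distinct scalars, both different from $1$. So $M\otimes\Bbbk$ and $M^*\otimes\Bbbk$ are non-isomorphic absolutely simple modules, and restriction to $N$ is injective on $H_1$ and $H_2$. It follows that the image of the evaluation map
\[ N\longrightarrow\Hom(H_1,M\otimes\Bbbk)\oplus\Hom(H_2,M^*\otimes\Bbbk) \]
spans the target. Hence we can choose finitely many pairs $(g_i,h_i)$ in $N$ such that the forms
\begin{equation}\label{eq:forms}
(x,y)\longmapsto\langle x(g_i),y(h_i)\rangle-\langle x(h_i),y(g_i)\rangle
\end{equation}
span all bilinear forms on $H_1\times H_2$.

The derived subgroup of the image of $G_\Sigma$ on $\Tb$ is not a $p$-group. So the closed derived subgroup of $G_\Sigma$ contains an element $\sigma_0$ of order prime to $p$ acting non-trivially on $\Tb$. Having determinant one, it has no eigenvalue $1$ there. Put $\sigma_i=\sigma_0[g_i,h_i]$ for $i\geq1$. Every $\sigma_i$, including $\sigma_0$, fixes $\mu_{p^\infty}$ and the $p$-th roots of the primes in $\Sigma$.

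\subsubsection{}
For each $\nu\geq1$ choose distinct primes $\ell_{i,\nu}\equiv1\pmod{p^\nu}$, with Frobenius elements tending to $\sigma_i$ as $\nu\to\infty$. Adjoin to $F$ the subfields of degree $p^\nu$ of the fields $\Q(\mu_{\ell_{i,\nu}})$. The resulting coefficient ring is $R[[Y_0,Y_1,\dots]]/((1+Y_i)^{p^\nu}-1)_i$, with finitely many variables.

For large $\nu$ the Euler factors at the new primes are units and the local complexes there are acyclic. So the new complex is represented by a matrix lifting $A$, and its zeta element lifts a unit multiple of $z_F$. By compactness we obtain a matrix $A(Y)$ over $R[[Y]]$ and a vector $z(Y)$ such that
\[ A(Y)z(Y)=0,\qquad A(0)=A,\qquad z(0)\in R^\times z_F. \]

Let $B_i$ be the image over $\Lb$ of the coefficient of $Y_i$ in $A(Y)$. It induces a bilinear form on $H_1\times H_2$, which we now compute. Take cocycles $x$ and $y$ with values in $M$ and $M^*$, with $y$ locally trivial on $\Sigma$. By the Hasse principle for the Brauer group, $x\cup y=d\theta$ for a cochain $\theta:G_\Sigma\to\Lb(1)$.

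Work modulo a fixed power of $t$, with $\nu$ large and $\ell=\ell_{i,\nu}$. Then $B_ix=\pm\lambda\cup x$, where $\lambda$ is an $\F_p$-valued character of conductor $\ell$. We normalize $Y_i$ so that $\lambda$ agrees on inertia with the Kummer character of $\ell$, using one generator of $\mu_p$ throughout. The character $\lambda$ vanishes on $D_w$ for $w\in\Sigma$. On $D_\ell$ we have $x=dv$ with $v=(\sigma_i-1)^{-1}x(\sigma_i)$. The explicit form of the Poitou--Tate pairing \cite[I, \S4]{Milne} gives
\[ \langle B_ix,y\rangle=\pm\,\mathrm{inv}_\ell\bigl(\lambda\cup(\theta-v\cup y)\bigr)=\pm(\theta-v\cup y)(\sigma_i), \]
with a sign independent of $i$. The cocycles $x$ and $y$ vanish on $[g_i,h_i]$, and $\theta([g_i,h_i])$ is the negative of \eqref{eq:forms}. Thus $B_i-B_0$ induces \eqref{eq:forms} up to sign.

\subsubsection{}
Put $e=\dim H_2$. Over $\Bbbk[[Y]]$, the matrix $A(Y)$ is therefore equivalent to the direct sum of an identity matrix and an $e\times(e+1)$ matrix whose entries are part of a regular system of parameters. Its maximal minors generate the unit ideal or an ideal of height two.

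Let $R'$ be the localization of $R[[Y]]$ at the kernel of the map to $\Lb$. It is flat over $R_{(\varpi)}$, and its special fibre is regular with completion $\Bbbk[[Y]]$. So the entries of $\Delta=\Delta(A(Y))$ generate an ideal of $R'$ of grade at least two. By Cramer's rule, $z(Y)_a\Delta_b=z(Y)_b\Delta_a$ for all $a,b$. The condition on the grade then gives $z(Y)\in R'\Delta$. Setting $Y=0$, we get $\bu\in R_{(\varpi)}$. \qed

\section{Blocks of auxiliary primes}\label{sec:blocks}
\subsection{A first good character}
We use the following standard variant of Chevalley's theorem.

\begin{lem}\label{lem:CW}
Given $D$ and $M$, there is a constant $C$ with the following property. Any $s$ polynomial functions $\{0,1\}^N\to\cO/\varpi^M$ of degree at most $D$ which vanish at the origin have another common zero, provided $N>Cs$.
\end{lem}
\begin{proof}
Taking coordinates, we reduce to congruences $P\equiv0\pmod{p^a}$ with $a\leq M$ and $P$ an integer polynomial. Modulo $p$, the indicator function of such a congruence is $\binom{P-1}{p^a-1}$. The product of these polynomials has degree less than $N$. Its alternating sum over $\{0,1\}^N$ is therefore zero, and the origin is not the only solution.
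\end{proof}

Let $u$ lie in a group ring over $\cO$, and let $\chi,\psi_1,\dots,\psi_N$ be characters of $p$-power order. Then
\begin{equation}\label{eq:poly}
u\Bigl(\chi\prod_b\psi_b^{z_b}\Bigr)=\sum_Ia_Iz_I,\qquad z_I=\prod_{b\in I}z_b,\qquad\val a_I\geq|I|
\end{equation}
for $z\in\{0,1\}^N$. Modulo $\varpi^M$ this has degree less than $M$.

Assume from now on that $\dd_i(1)<\infty$ for all $i$. There are infinitely many characters in $\cX_S$ of order $p^m$ and prime conductor. By Lemma \ref{lem:CW}, some non-empty product of such characters, with distinct conductors, is good.

\subsection{The set up}\label{ss:setup}
Fix a good character $\chi_0$, and let $S'$ be the union of $S$ and the primes where $\chi_0$ ramifies. Choose $q\in S'\setminus S$ and an element $\tau_0$ of the inertia group at $q$ which generates its tame quotient and satisfies $\chi_0(\tau_0)=\zeta$.

A \textbf{member} is a triple $(W,T,j)$, where $j\not\equiv0\pmod{p^m}$, the representation $W$ is $V_i\otimes\chi_0^j$ or $V_i^*\otimes\chi_0^j$, and $T\subset W$ is a stable lattice. We put $\pi=\zeta^j-1$. Fix a finite list of members which includes every $V_i\otimes\chi_0^j$.

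A cocycle $x$ is \textbf{normalized} if $x(\tau_0)=0$. Since $\tau_0$ acts on $W$ by $1+\pi\neq1$, every class in $\rH^1(\Q,W)$ has a unique normalized representative. The same holds for twists of $W$ by characters unramified at $q$.

Let $K$ be the field cut out by $\mu_{p^m}$ and by the modules $\Tb=T/\varpi T$ of all the members. It is unramified at $q$. Put $\cD=(\Z/p^m)[\Gal(K/\Q)]$. This ring has an anti-involution $g^*=\epsilon(g)g^{-1}$, where $\epsilon$ is the cyclotomic character. Fix a generator of $\mu_{p^m}$.

\subsection{Linking numbers}
A prime $\ell\notin S'$, with a chosen place of $\overline\Q$ above it, is \textbf{admissible} if its Frobenius agrees with $\tau_0$ on the following:
\begin{itemize}
\item the maximal abelian extension of $K$ of exponent $p^m$ unramified outside $S'$;
\item the module $T/\varpi\pi T$, for every member.
\end{itemize}
Then $\ell$ splits completely in $K$, and every normalized cocycle of $G_{S'}$ with values in a $\cD$-module vanishes on its Frobenius.

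Choose an inertia element $\tau_\ell$ which generates tame inertia and multiplies $\ell^{1/p^m}$ by the fixed root of unity. Let $\chi_\ell$ be the character of conductor $\ell$ with $\chi_\ell(\tau_\ell)=\zeta$. Choose a Frobenius lift $\sigma_\ell$ with $\chi_\ell(\sigma_\ell)=1$. As $p$ is odd, $\sigma_\ell$ fixes $\ell^{1/p^m}$. The Kummer cocycles of the primes $w\in S'\setminus\{q\}$ vanish on $\sigma_\ell$, so $\chi_\ell$ is trivial on $D_w$ for these $w$. In particular $\chi_\ell\in\cX_S$.

For a finite $\cD$-module $M$, the local pairing between classes for $M$ and $M^*$ is
\begin{equation}\label{eq:local}
\mathrm{inv}_\ell(x\cup y)=\pm\bigl(\langle x(\tau_\ell),y(\sigma_\ell)\rangle-\langle x(\sigma_\ell),y(\tau_\ell)\rangle\bigr),
\end{equation}
with a sign independent of $\ell$.

Every class in $\rH^1(G_{S'},\cD^*)$ which is unramified at $q$ is trivial at $\ell$. By Poitou--Tate duality there is a cocycle $\xi_\ell:G_{S'\cup\{\ell\}}\to\cD$ which is locally trivial on $S'\setminus\{q\}$, unramified at $q$, and satisfies $\xi_\ell(\tau_\ell)=1$. For admissible primes $\ell$ and $\ell'$, possibly equal, define
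\[ \lk(\ell,\ell')=\xi_{\ell'}(\sigma_\ell)\in\cD. \]

\begin{lem}\label{lem:link}
\begin{enumerate}
\item Let $x$ be a normalized cocycle in a $\cD$-module, unramified outside $S'$ and finitely many admissible primes $\ell'$. Then $x(\sigma_\ell)=\sum_{\ell'}\lk(\ell,\ell')\,x(\tau_{\ell'})$.
\item If $\ell\neq\ell'$, then $\lk(\ell',\ell)=\lk(\ell,\ell')^*$.
\item The element $\lk(\ell,\ell)$ kills $\Z/p^m$ and $\mu_{p^m}$.
\end{enumerate}
\end{lem}
\begin{proof}
The cocycle $x-\sum\xi_{\ell'}x(\tau_{\ell'})$ is normalized and unramified outside $S'$, which gives (1). For (2), take $v\in\cD$ and $v^*\in\cD^*$, and add up the local invariants of $\xi_\ell v\cup\xi_{\ell'}v^*$. Only $\ell$ and $\ell'$ contribute, and \eqref{eq:local} gives $\langle v,\lk(\ell,\ell')v^*\rangle=\langle\lk(\ell',\ell)v,v^*\rangle$. For (3), apply (1) to $\chi_\ell$ and to the Kummer cocycle of $\ell$.
\end{proof}

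\subsection{Blocks}
We cannot prescribe $\lk(\ell,\ell)$. For this reason we work with sets of primes.

Let $\F_Q$ be a finite field containing the eigenvalues of all the elements of $\cD$ on the simple $\cD$-modules. Choose $\beta$ so that $\beta+1$ is a prime not dividing $p(Q^2-1)$, and $p\nmid\beta$. The eigenvalues in $\overline\F_p$ of the adjacency matrix $\Theta$ of a path with $\beta$ vertices are of the form $\eta+\eta^{-1}$, with $\eta^2$ of order $\beta+1$. None of them lies in $\F_Q$.

A \textbf{system of blocks} is a finite family of disjoint sets $B$, each consisting of $\beta$ admissible primes, such that:
\begin{enumerate}
\item[(B1)] $\lk(\ell,\ell')=0$ if $\ell$ and $\ell'$ lie in different blocks;
\item[(B2)] for each block $B$, the matrix $1-(\lk(\ell,\ell'))_{\ell,\ell'\in B}$ is invertible over $\cD$;
\item[(B3)] $\chi_{\ell'}(\sigma_\ell)=1$ for all primes $\ell,\ell'$ of the system.
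\end{enumerate}
We write $\Sigma$ for the union of $S'$ and the blocks, and $\mathcal J\subset G_K$ for the closed normal subgroup of $G_\Q$ generated by the $\tau_\ell$ of the system.

\begin{prop}\label{prop:block}
Let a system of blocks, an element $h\in[\mathcal J,\mathcal J]$ and an integer $N_0$ be given. We can add a block $B$ such that, for $\ell\in B$, the elements $\sigma_\ell$ and $\tau_0h$ have the same image under every homomorphism from $G_\Sigma$ to a group of order at most $N_0$.
\end{prop}
\begin{proof}
Let $\nu\in\cD$ be an idempotent which acts as $0$ on the simple modules $\F_p$ and $\mu_p$, and as $1$ on all other simple modules. Then $\nu^*$ has the same property. Both kill $\Z/p^m$ and $\mu_{p^m}$.

We choose primes one at a time, and keep a list of chosen primes for each $s\in\cD$. At the start all the lists are empty. There are finitely many homomorphisms as in the statement. By Chebotarev's theorem we can choose the next prime $\ell$ so that $\sigma_\ell$ agrees, in any given finite quotient unramified outside $\Sigma$ and the primes already chosen, with
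\[ \tau_0\,h\prod_{\ell'}\prod_g\bigl(g\tau_{\ell'}g^{-1}\bigr)^{\nu_g}. \]
Here $\nu=\sum\nu_gg$, and $\ell'$ runs over the last entries of the non-empty lists. For a large enough quotient, $\ell$ is admissible, $\lk(\ell,\ell')=\nu$ for these last entries, and $\lk(\ell,\ell')=0$ for all other earlier primes. Append $\ell$ to the list with index $s=\lk(\ell,\ell)$.

After at most $\beta|\cD|$ steps some list, say with index $s$, has length $\beta$. Let $B$ be this list and discard the others. Conditions (B1) and (B3) follow from Lemma \ref{lem:link}. Condition (B2) can be checked on simple modules. On $\F_p$ and $\mu_p$ the matrix is the identity. On any other simple module it is $(1-s)\otimes1-1\otimes\Theta$, which is invertible by the choice of $\beta$.
\end{proof}

For a set $Z$ of blocks, we write $\ell\in Z$ when $\ell$ lies in one of them, and we put $\psi_Z=\prod_{\ell\in Z}\chi_\ell$. We regard a function of $Z$ as a polynomial in the indicator variables $z_B\in\{0,1\}$.

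\section{Selmer groups as kernels of polynomial matrices}\label{sec:matrices}
\subsection{The tame relation}
Let $(W,T,j)$ be a member and $x$ a cocycle of $G_\Sigma$ with values in $W\otimes\psi_Z^j$. Put $U_\ell=(\sigma_\ell-1)/\pi$, acting on $T$. By (B3) it does not depend on $Z$, and $U_\ell\equiv1\pmod\varpi$. The relation $\sigma_\ell\tau_\ell\sigma_\ell^{-1}=\tau_\ell^\ell$ amounts to
\begin{equation}\label{eq:tame}
U_\ell\,x(\tau_\ell)=x(\sigma_\ell)\quad(\ell\in Z),\qquad x(\tau_\ell)=0\quad(\ell\notin Z).
\end{equation}
For the second equation we use that $\sigma_\ell-\ell$ is invertible on $W$, by \eqref{eq:purity}.

Let $\cG_\Sigma$ be the Galois group over $\Q$ of the maximal pro-$p$ extension of $K$ unramified outside $\Sigma$. Every cocycle $x$ as above factors through it. Fix $g_1,\dots,g_d\in G_\Q$ which generate $\cG_{S'}$ topologically. The kernel of $\cG_\Sigma\to\cG_{S'}$ is pro-$p$ and is normally generated by the $\tau_\ell$. By the Frattini argument, the $g_i$ and the $\tau_\ell$ generate $\cG_\Sigma$.

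\subsection{The matrices}
\begin{prop}\label{prop:matrix}
There are integers $e$ and $c$, independent of the system of blocks, such that for every member there are linear maps $A_Z:T^d\to\cO^e$ and $\ev_{g,Z}:T^d\to T$, for $g\in G_\Q$, as follows.
\begin{enumerate}
\item The map $x\mapsto a=(x(g_i))_i$ identifies the normalized cocycles representing $\Sel(W\otimes\psi_Z^j)$ with $\ker(A_Z)\otimes\Phi$, and $x(g)=\ev_{g,Z}(a)$.
\item Modulo $\varpi^M$, the entries of $A_Z$ and $\ev_{g,Z}$ are polynomials in the $z_B$ of degree at most $2M$.
\item The non-zero elementary divisors of $A_\emptyset$ divide $\varpi^c$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\cG_\Sigma=\mathbf F/\mathbf R$, with $\mathbf F$ the free profinite group on the $g_i$ and the $\tau_\ell$. Choose a lift to $\mathbf F$ of each element of $\cG_\Sigma$, and let $\rho_\ell\in\mathbf R$ be the tame relator at $\ell$.

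We claim that the pro-$p$ abelianization of $\mathbf R$ is generated, as a $\Z_p[[\cG_\Sigma]]$-module, by the $\rho_\ell$ and a bounded number of further elements $\rho'_1,\rho'_2,\dots$. By Nakayama's lemma, it suffices to bound, for each simple $\cD$-module $M$, the dimension of the space of equivariant homomorphisms $\mathbf R\to M$ which kill all the $\rho_\ell$.

Such a homomorphism transgresses to a class in $\rH^2(\cG_\Sigma,M)\subset\rH^2(G_\Sigma,M)$ which is locally trivial outside $S'$. These classes form a space of bounded dimension, since the everywhere locally trivial ones are dual to a subspace of $\rH^1(G_{S'},M^*)$. The kernel of transgression is $Z^1(\mathbf F,M)/Z^1(\cG_\Sigma,M)$. The cocycles $\xi_\ell$ show that it has dimension at most $d\dim M$. This proves the claim.

A cocycle $x$ of $\mathbf F$ in $T\otimes\psi_Z^j$ is given by arbitrary vectors $a=(x(g_i))_i$ and $b=(x(\tau_\ell))_\ell$. Each value of $x$ is linear in $(a,b)$, with coefficients of the form \eqref{eq:poly}. The group $D_p$ is finitely generated and $\psi_Z$ is trivial on it. So the Selmer condition at $p$ is one equation $\varphi(x)=0$, where $\varphi$ is a fixed integral linear form in finitely many values of $x$. Let
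\[ P(a,b)=\bigl(x(\rho'_1),x(\rho'_2),\dots,x(\tau_0)\bigr). \]
The normalized Selmer cocycles are the solutions of $P=0$, $\varphi=0$ and \eqref{eq:tame}.

Modulo $\varpi$ nothing depends on $Z$, and $x(\rho_\ell)=0$ holds automatically. The kernel of $P$ modulo $\varpi$ thus consists of the normalized cocycles of $\cG_\Sigma$ in $\Tb$. By Lemma \ref{lem:link}.(1), we can subtract from $x(\sigma_\ell)$ a constant linear function of $P(a,b)$ and obtain an expression
\[ s_\ell(a,b)\equiv\sum_{\ell'}\lk(\ell,\ell')\,b_{\ell'}\pmod\varpi. \]
In the presence of $P=0$ we may replace $x(\sigma_\ell)$ by $s_\ell$ in \eqref{eq:tame}.

Let $\mathsf L$ be a constant lift of the linking matrix which is block diagonal, as (B1) allows. Write $(U_\ell^{-1}s_\ell)_\ell=\mathsf Lb+\mathsf E(a,b)$. The coefficients of $\mathsf E$ have the form \eqref{eq:poly} and are divisible by $\varpi$. Let $\mathsf z$ be the diagonal matrix equal to $z_B$ on the block $B$. By (B2), the equations \eqref{eq:tame} become
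\[ b=\mathsf z\,(1-\mathsf L)^{-1}\mathsf E(a,b). \]
Iteration gives a unique solution $b=b_Z(a)$. Its coefficients lie in the closed ring of functions $\sum a_Iz_I$ with $\val a_I\geq|I|/2$. Substituting it in $(P,\varphi)$ and in $x(g)$ defines $A_Z$ and $\ev_{g,Z}$. This proves (1) and (2).

Finally $b_\emptyset=0$. The kernel of $A_\emptyset$ modulo $\varpi^M$ consists of the normalized cocycles of $\cG_{S'}$ in $T/\varpi^MT$ killed by $\varphi$. These kernels determine the elementary divisors, and they do not depend on the blocks. This proves (3).
\end{proof}

\subsection{Close twists}\label{ss:close}
Choose group ring elements $u_i$ giving $\dd_i$ on the group generated by $\chi_0$ and the $\chi_\ell$. Call $Z$ \textbf{$M$-close} if the entries of $A_Z$, for all members, and the numbers $u_i((\chi_0\psi_Z)^j)$ are congruent modulo $\varpi^M$ to their values at $Z=\emptyset$. This is a bounded number of conditions, each of degree at most $2M$.

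Fix an integer $M_0$ which exceeds all the $\dd_i(\chi_0^j)$, and exceeds $c+\val\pi$ for every member. Let $Z$ be $M$-close with $M\geq M_0$. Then $\chi_0\psi_Z$ is good. The Smith normal form of $A_\emptyset$ shows that
\begin{equation}\label{eq:semicont}
\dim\Sel(W\otimes\psi_Z^j)\leq\dim\Sel(W).
\end{equation}
Suppose that equality holds. Projection along the complement given by the normal form then maps $\ker A_Z$ isomorphically onto $\ker A_\emptyset$. The preimage $a_Z$ of $a\in\ker A_\emptyset$ satisfies
\begin{equation}\label{eq:aZ}
a_Z\equiv a\pmod{\varpi^{M-c}}.
\end{equation}

\section{The vanishing of Selmer groups: Proof of Theorem \ref{thm:selmer}}\label{sec:selmer}
Choose a good $\chi_0$ which minimizes $\sum_i\sum_{j\not\equiv0}\dim\Sel(V_i\otimes\chi_0^j)$. We first show that it is perfect.

Here is the strategy. If $\chi_0$ is not perfect, then by minimality a Selmer class and a dual Selmer class persist at all close twists. We construct a cube of close twists on which these classes satisfy strong congruences. The Frobenius elements in the last direction of the cube are chosen so that the congruences contradict global reciprocity.

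\subsection{The cube without its last direction}
\subsubsection{}
Suppose that $\Sel(W)\neq0$ for $W=V_i\otimes\chi_0^j$. By \eqref{eq:GW} there are non-zero normalized Selmer cocycles $x$ for $W$ and $y$ for $W^*$. Let $T$ be the $\cO$-span of the values of $x$. It is Galois stable, hence a lattice. Scale $y$ so that it takes values in $T^*$ and is non-zero modulo $\varpi$. Include $(W,T,j)$ and $(W^*,T^*,-j)$ among the members, and put $\pi=\zeta^j-1$.

Let $Z$ be $M_0$-close. By minimality and \eqref{eq:GW}, equality holds in \eqref{eq:semicont}. So \eqref{eq:aZ} gives normalized Selmer cocycles $x_Z$ and $y_Z$, with values in $T\otimes\psi_Z^j$ and $T^*\otimes\psi_Z^{-j}$.

Fix $k_0>\max(2M_0,4)$, and put $M=M_0+(k_0+2)\val\pi$. The cube will have dimension $k\in\{k_0,k_0+1\}$. All the finite groups to which we apply Proposition \ref{prop:block} below have order bounded in terms of $k_0$, $\cO$ and $\pi$. We take $N_0$ to be such a bound.

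Fix a finite set of representatives in $G_\Q$ of a finite quotient through which $\Tb$, $\Tb^*$ and the reductions of $x$ and $y$ factor. A \textbf{conjugate} of $\tau_\ell$ will mean $g\tau_\ell g^{-1}$ with $g$ in this set. We write $[a,b]=aba^{-1}b^{-1}$.

\subsubsection{}
Let $N$ be a large integer, to be specified in \S\ref{ss:last}. Using Proposition \ref{prop:block} with $h=1$, construct a very long sequence of blocks, called blocks \textbf{of the first kind}. Next consider all the words
\begin{equation}\label{eq:word}
h=[h_1,h_2],\qquad h_1=[\gamma_1,\gamma_2],\qquad h_2=[\gamma_{k-1},[\dots,[\gamma_5,[\gamma_3,\gamma_4]]\dots]],
\end{equation}
where $k\in\{k_0,k_0+1\}$ and each $\gamma_i$ is a conjugate of $\tau_\ell$ for a prime $\ell$ of the first kind. For each word add one block $B_h$ by Proposition \ref{prop:block}. We apply \S\ref{sec:matrices} to this whole system. Since $h$ is trivial in $G_{S'}$, every prime of the system satisfies
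\begin{equation}\label{eq:frobzero}
x(\sigma_\ell)\equiv0,\qquad y(\sigma_\ell)\equiv0\pmod{\varpi\pi}.
\end{equation}

Consider, modulo $\varpi^M$, the functions which define closeness. For each block $B$ consider also the entries of $\ev_{\sigma_\ell,Z}$ for $\ell\in B$, for the two members above. The lengths of these lists and the degrees of the functions are bounded independently of the system.

By Ramsey's theorem we can pass to a subsequence of the blocks of the first kind, as long as we wish, with two properties. In a function of the first list, the coefficient of $z_I$ depends only on $|I|$. In a given entry of the list of $B$, the coefficient of $z_I$ with $B\notin I$ depends only on the numbers of elements of $I$ before and after $B$.

Cut the subsequence into \textbf{intervals} of $P=(2M)!\,p^M$ consecutive blocks. We have $\binom{aP}{i}\equiv0\pmod{p^M}$ for $1\leq i\leq2M$. Hence every union $Z$ of intervals is $M$-close, and
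\begin{equation}\label{eq:evconst}
\ev_{\sigma_\ell,Z}\equiv\ev_{\sigma_\ell,\emptyset}\pmod{\varpi^M}
\end{equation}
for $\ell$ in an interval not contained in $Z$. Form disjoint families $\mathcal Z_1,\dots,\mathcal Z_{k_0}$ of $N$ intervals each.

\subsection{Congruences between the cocycles}
Let $(Z_i)_{i\in J}$ be disjoint sets of blocks, with $|J|\leq k_0+1$. For $I\subset J$ put $Z_I=\bigcup_{i\in I}Z_i$, and assume that these sets are $M_0$-close. Define
\[ x^{I}=\pi^{-|I|}\sum_{I'\subset I}(-1)^{|I\setminus I'|}x_{Z_{I'}}, \]
and define $y^I$ in the same way.

Let $R_J=\cO[Y_i:i\in J]/(Y_i^2-\pi Y_i)$. It is a ring of functions on $\{0,1\}^J$, with $Y_i=\pi z_i$, and it has the basis $Y_I=\prod_{i\in I}Y_i$. The characters $\psi_{Z_I}^j$ are the values of one character $\Psi:G_\Sigma\to R_J^\times$, and $\Psi(\tau_\ell)=1+Y_i$ for $\ell\in Z_i$. The cocycles $x_{Z_I}$ and $y_{Z_I}$ are the values of the cocycles
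\[ \bx=\sum_Ix^IY_I,\qquad\by=\sum_Iy^IY_I \]
in $W\otimes R_J(\Psi)$ and $W^*\otimes R_J(\Psi^{-1})$. Modulo $\varpi$ we write $\varepsilon_i$ for $Y_i$, so that $\varepsilon_i^2=0$.

\begin{lem}\label{lem:integral}
Suppose that all the $Z_I$ are $M$-close. Suppose also that $x^I(\sigma_\ell)\in\pi T$ whenever $\ell\in Z_i$ and $i\in J\setminus I$. Then every $x^I$ takes values in $T$. The same holds for $y$.
\end{lem}
\begin{proof}
By induction we may assume the claim for $I\neq J$. Then $x^J$ modulo $T$ is a cocycle in $(W/T)\otimes\psi_{Z_J}^j$. It vanishes on $\tau_0$, and on the $g_i$ by \eqref{eq:aZ}.

Let $\ell\in Z_i$. By \eqref{eq:tame} we have $z_i\bigl(U_\ell\bx(\tau_\ell)-\bx(\sigma_\ell)\bigr)=0$, and $\bx(\tau_\ell)$ vanishes where $z_i=0$. Taking the coefficient of $Y_J$, we get
\begin{equation}\label{eq:coefficient}
U_\ell\,x^J(\tau_\ell)-x^J(\sigma_\ell)=\pi^{-1}x^{J\setminus\{i\}}(\sigma_\ell)\in T.
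\end{equation}
If $x^J$ is non-zero modulo $T$, some multiple of it is a non-zero normalized cocycle $\xi$ in $\varpi^{-1}T/T\simeq\Tb$. It satisfies $\xi(\tau_\ell)=\xi(\sigma_\ell)$ for $\ell\in Z_J$, and $\xi(\tau_\ell)=0$ for the other primes. Lemma \ref{lem:link}.(1), (B1) and (B2) give $\xi(\tau_\ell)=0$ for all $\ell$. So $\xi$ vanishes on generators of $\cG_\Sigma$, a contradiction.
\end{proof}

By \eqref{eq:aZ}, \eqref{eq:frobzero} and \eqref{eq:evconst}, the lemma applies whenever all the $Z_i$ are intervals.

\subsection{The commutator}\label{ss:commutator}
In this subsection we reduce all cocycles modulo $\varpi$. An interval $Z$ gives a cube of dimension one, with cocycles $x+\varepsilon x'$ and $y+\varepsilon y'$. Let $\gamma$ run over the conjugates of the $\tau_\ell$ with $\ell\in Z$.

\begin{lem}\label{lem:span}
The differences of the vectors $x'(\gamma)$ span $\Tb$. The vectors $y'(\gamma)$ are not all equal.
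\end{lem}
\begin{proof}
Write $\Psi=1+\varepsilon\lambda$. The cocycle relation gives $x'(g\gamma g^{-1})=gx'(\gamma)-x(g)$ for all $g\in G_\Q$. Thus the differences span a submodule $T_0\subset\Tb$. In $\Tb/T_0$ all the $x'(\gamma)$ are equal to one vector $v$, and $x(g)=(g-1)v$.

Subtract from $x+\varepsilon x'$ the coboundary of $v$. This shows that $g\mapsto x'(g)-\lambda(g)gv$ is a normalized cocycle in $\Tb/T_0$. It vanishes on every $\tau_\ell$, hence on every $\sigma_\ell$ by Lemma \ref{lem:link}.(1). As $\lambda(\sigma_\ell)=0$, we get $x'(\sigma_\ell)=0$ in $\Tb/T_0$.

By \eqref{eq:coefficient} and \eqref{eq:frobzero}, $x'(\sigma_\ell)=x'(\tau_\ell)=v$ for $\ell\in Z$. So $v=0$, and $T_0$ contains all the values of $x$. These span $\Tb$ by the choice of $T$. The same argument, with $-\varepsilon$ in place of $\varepsilon$, shows that the span of the differences of the $y'(\gamma)$ contains all the values of $y$. These are not all zero.
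\end{proof}

Now take $(Z_1,\dots,Z_{k-1})\in\mathcal Z_1\times\dots\times\mathcal Z_{k-1}$, and put $J=\{1,\dots,k-1\}$ and $R=R_J$. Pair $W\otimes R$ with $W^*\otimes R$ by taking the coefficient of $Y_J$ in the natural $R$-bilinear pairing.

The class of $\bx\cup\by$ in $\rH^2(\Q,\cO(1))$ has all its local invariants zero. Indeed the local classes are rationally trivial away from $p$, and they are orthogonal at $p$. So modulo $\varpi$ we have
\[ \bx\cup\by=d\theta,\qquad\theta:G_{S'\cup Z_J}\to\F(1). \]
Adding a multiple of the Kummer cocycle of $q$, we arrange that $\theta(\tau_0)=0$.

Let $h$ be a word \eqref{eq:word} in which $\gamma_i$ is a conjugate of some $\tau_\ell$ with $\ell\in Z_i$. Put $\xi_i=x^{\{i\}}(\gamma_i)$ and $\eta_i=y^{\{i\}}(\gamma_i)$. The element $\gamma_i$ acts on the two modules by $1+\varepsilon_i$ and $1-\varepsilon_i$, and $\bx(\gamma_i)$ and $\by(\gamma_i)$ are divisible by $\varepsilon_i$. If $a$ and $b$ act by scalars, then $\bx([a,b])=(a-1)\bx(b)-(b-1)\bx(a)$. Hence, up to multiples of the displayed monomials of higher degree,
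\begin{align*}
\bx(h_1)&=\varepsilon_1\varepsilon_2(\xi_2-\xi_1),&\bx(h_2)&=\varepsilon_3\cdots\varepsilon_{k-1}(\xi_4-\xi_3),\\
\by(h_1)&=-\varepsilon_1\varepsilon_2(\eta_2-\eta_1),&\by(h_2)&=(-1)^k\varepsilon_3\cdots\varepsilon_{k-1}(\eta_4-\eta_3).
\end{align*}
The elements $h_1$ and $h_2$ act trivially. So $\bx(h)=0$, $\by(h)=0$, and
\begin{equation}\label{eq:theta}
-\theta(h)=(-1)^k\langle\xi_2-\xi_1,\eta_4-\eta_3\rangle+\langle\xi_4-\xi_3,\eta_2-\eta_1\rangle.
\end{equation}

By Lemma \ref{lem:span}, varying $\gamma_1$ and $\gamma_3$, we can make the first pairing non-zero. Since $p$ is odd, the right side of \eqref{eq:theta} is then non-zero for at least one parity of $k$. The two pairings depend only on the first four intervals and the first four $\gamma_i$. We may therefore fix $k\in\{k_0,k_0+1\}$ such that at least $N^{k-1}/2$ of the tuples admit a word $h$ with $\theta(h)\neq0$. Choose one word for each of these tuples, and let $\mathcal B$ be the set of the corresponding blocks $B_h$.

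\subsection{The last direction}\label{ss:last}
We look for a non-empty subset $Z_k\subset\mathcal B$ satisfying the following conditions. Choose at most $k-2$ intervals, from distinct families among $\mathcal Z_1,\dots,\mathcal Z_{k-1}$, and let $Z$ be the union of some of them. We require that $Z\cup Z_k$ be $M$-close. We also require that it satisfy \eqref{eq:evconst} for all $\ell$ in the chosen intervals not contained in $Z$.

These are $O(N^{k-2})$ polynomial conditions of degree at most $2M$, with a constant independent of $N$ and of the system. They hold for $Z_k=\emptyset$. Since $|\mathcal B|\geq N^{k-1}/2$, Lemma \ref{lem:CW} gives a non-empty solution if $N$ was chosen large enough.

Fix a tuple $(Z_1,\dots,Z_{k-1})$ whose block $B_h$ belongs to $Z_k$. We keep the notation $J$, $R$, $\Psi$, $\bx$, $\by$, $\theta$ for this tuple, and put $J^+=J\cup\{k\}$.

A word \eqref{eq:word} becomes trivial as soon as one of its letters does. Thus the word of any other block of $Z_k$ is trivial in $G_{S'\cup Z_J}$. Likewise $h$ is trivial in $G_{S'\cup Z_I}$ for $I\subsetneq J$. Proposition \ref{prop:block} gives the following facts.
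\begin{enumerate}
\item[(a)] For $\ell\in Z_k$ and $I\subsetneq J$, the vectors $x^I(\sigma_\ell)$ and $y^I(\sigma_\ell)$ are divisible by $\pi$.
\item[(b)] For $\ell\in Z_k$, the cocycles $\bx$ and $\by$ vanish modulo $\varpi$ on $D_\ell$.
\item[(c)] We have $\sum_{\ell\in Z_k}\theta(\sigma_\ell)=\beta\,\theta(h)\neq0$.
\end{enumerate}
By (a) and the choice of $Z_k$, Lemma \ref{lem:integral} shows that $x^I$ and $y^I$ are integral for every $I\subsetneq J^+$.

A $k$-fold difference kills polynomials of degree at most $2M_0<k$. Hence $Z_{J^+}$ is $M_0$-close, and the cocycles at this last vertex are defined. By \eqref{eq:aZ} and Proposition \ref{prop:matrix}, the values of $y_{Z_I}$ are given modulo $\varpi^{M_0-c}$ by polynomials of degree at most $2M_0$. So $\pi^ky^{J^+}\equiv0\pmod{\varpi\pi}$. Writing $y^+=y_{Z_{J^+}}$, we obtain
\begin{equation}\label{eq:yplus}
y^+-y_{Z_J}\equiv\pi\,y^{\{k\}}\pmod{\varpi\pi}.
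\end{equation}

\subsection{Global reciprocity}
\subsubsection{}
Write $\psi=\psi_{Z_k}^j=1+\pi\lambda$. Modulo $\varpi$, the function $\lambda$ is a homomorphism, and $\lambda(\tau_\ell)=1$ for $\ell\in Z_k$. Let $\mathfrak a\subset R$ be the ideal of functions vanishing at $(1,\dots,1)$, so that $Y_J\mathfrak a=0$. Put
\[ \mathcal N=\frac{T\otimes R+WY_J}{\varpi T\otimes R},\qquad\mathcal N'=\frac{T^*\otimes R}{\varpi T^*\otimes\mathfrak a}, \]
with the Galois actions twisted by $\Psi\psi$ and by its inverse. The pairing of \S\ref{ss:commutator} induces an equivariant pairing $\mathcal N\times\mathcal N'\to(\Phi/\varpi\cO)(1)$. An element of $\mathcal N'$ is determined by its reduction modulo $\varpi$ and its value at $(1,\dots,1)$.

Define
\[ \bx''=\sum_{I\subset J}x^{I\cup\{k\}}Y_I,\qquad\by''=\by+(y^+-y_{Z_J}). \]
The cochain $\bx+\pi\bx''$ is a cocycle for the twist by $\Psi\psi$. So $\bx''$ is a cochain in $\mathcal N$ with $d\bx''=-\lambda\cup\bx$. By \eqref{eq:yplus}, the cochain $\by''$ reduces to $\by$ modulo $\varpi$, and its value at $(1,\dots,1)$ is $y^+$. So it is a cocycle in $\mathcal N'$. It follows that
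\[ \Omega=\bx''\cup\by''-\lambda\cup\theta \]
is a $2$-cocycle with values in $(\Phi/\varpi\cO)(1)$, unramified outside $S'\cup Z_{J^+}$. The sum of its local invariants is zero.

\subsubsection{}
We compute these invariants. We use the following fact at primes $w\neq p$: a $2$-cocycle on $D_w$ which vanishes whenever one argument lies in the inertia group is inflated from $\widehat\Z$, so its invariant is zero.

\emph{The primes $w\in S'\setminus\{q\}$.} Here $\Psi$ and $\psi$ are trivial on $D_w$. So $\Omega$ is the reduction of a $\Phi$-linear combination of cup products $x_Z\cup y_{Z'}$. Their invariants vanish, by \eqref{eq:purity} if $w\neq p$ and by orthogonality if $w=p$.

\emph{The prime $q$.} The cochains $\bx''$, $\by''$, $\lambda$ and $\theta$ restrict to cocycles on the inertia group, and they vanish at $\tau_0$. So they vanish on the inertia group, and the invariant is zero.

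\emph{The primes $\ell\in Z_i$ with $i<k$.} Here $\lambda$ vanishes on $D_\ell$ by (B3), so $\bx''$ is a local cocycle. The function $\bx''(\tau_\ell)$ vanishes where $z_i=0$. Hence it lies in $Y_i\mathcal N=(\tau_\ell-1)\mathcal N$. Similarly $\by(\tau_\ell)=(\tau_\ell-1)v$ with $v\in T^*\otimes R$. Since $y^{\{k\}}(\tau_\ell)=0$, the congruence \eqref{eq:yplus} gives
\[ (y^+-y_{Z_J})(\tau_\ell)=(\zeta^{-j}-1)v'\quad\text{with }v'\in\varpi T^*. \]
Then $\by''(\tau_\ell)=(\tau_\ell-1)(v+v')$ in $\mathcal N'$. After subtracting coboundaries, both cocycles vanish on the inertia group. The invariant is zero.

\emph{The primes $\ell\in Z_k$.} By (b), $\bx''$ is again a local cocycle. By \eqref{eq:purity}, $y^+$ is on $D_\ell$ the coboundary of $v=y^+(\tau_\ell)/(\zeta^{-j}-1)$, and $v\in T^*$ by \eqref{eq:yplus}. The group $D_\ell$ acts trivially modulo $\varpi$. Using (b) once more, we see that $\by''$ is on $D_\ell$ the coboundary of $v$ in $\mathcal N'$. Only $\lambda\cup\theta$ contributes, and by \eqref{eq:local} the invariant is $\pm\theta(\sigma_\ell)$, with a sign independent of $\ell$.

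Thus $\sum_{\ell\in Z_k}\theta(\sigma_\ell)=0$, which contradicts (c). We have proved that $\chi_0$ is perfect.

\subsection{Counting}
Apply \S\ref{sec:blocks} and \S\ref{sec:matrices} to the perfect character $\chi_0$. By Lemma \ref{lem:CW} there is $N_1$ such that every system of $N_1$ blocks contains a non-empty $M_0$-close set $Z$. By \S\ref{ss:close}, the character $\chi_0\psi_Z$ is perfect.

Construct such a system as in the proof of Proposition \ref{prop:block}, with $h=1$. This takes at most $N_1\beta|\cD|$ steps. At each step the candidate primes form a Chebotarev set of positive density, determined by the earlier choices. Fix the auxiliary data of each candidate. Colour a candidate $\ell$ by the collection of those subsets $\mathcal P$ of the previously chosen primes for which $\chi_0\chi_\ell\prod_{\ell'\in\mathcal P}\chi_{\ell'}$ is perfect. The number of colours is bounded.

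Given $X$, select at each step a colour which is most frequent among the candidates up to $X$, and choose the least candidate of that colour. As $X$ varies, only finitely many different runs of the construction occur. So for large $X$ every selected colour contains $\gg X/\log X$ primes up to $X$, with a uniform constant.

Take $Z$ as above, and let $\ell_0$ be the prime of $Z$ which was chosen last. Replacing $\ell_0$ by any candidate of the same colour gives a perfect character, whose conductor is at most a constant times that candidate. This completes the proof of Theorem \ref{thm:selmer}. \qed

\section{Abelian extensions: Proof of Theorems \ref{thm:main} and \ref{thm:intro}}\label{sec:main}
\subsection{One cyclic factor}
Theorems \ref{thm:defect} and \ref{thm:selmer} give the following statement.
\begin{enumerate}
\item[$(*)$] Suppose that $\mathrm{MC}(f_i,p)$ holds for all $i$, and let $S$ be a finite set of primes. There are $\gg X/\log X$ characters $\chi$ of order $p^m$ and conductor at most $X$, trivial on $D_w$ for $w\in S$, such that $L(f_i,\chi^j,r_i)\neq0$ for all $i$ and all $j\not\equiv0\pmod{p^m}$.
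\end{enumerate}
The embedding into $\overline\Q_p$ may depend on $i$. This is harmless, because $(*)$ concerns all the non-trivial powers of $\chi$ together.

\subsection{Induction}
Write $G$ as a product of cyclic groups of prime power order. Apply $(*)$ to the first factor, and choose one character $\chi$. Add the newforms $f_i\otimes\chi^j$ with $\chi^j\neq1$ to the list of forms, and add the primes where $\chi$ ramifies to $S$. The new forms have non-zero central values, so they satisfy $\mathrm{MC}$ at every odd prime. Continue with the next factor.

The characters obtained have coprime conductors. Together they define a surjection $\phi_0:G_\Q\to G$ such that all the twists of the $f_i$ by the non-trivial characters of $G$ have non-zero central value. Carrying out the same construction for the cyclic group of order $|G|$, and letting the last character vary, proves Theorem \ref{thm:main}.(2).

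For (1), apply $(*)$ once more with $p^m=p_0$, to the twists of the $f_i$ by all the characters of $G$, and with the primes ramified in $\phi_0$ added to $S$. We get $\gg Y/\log Y$ characters $\psi$ of conductor at most $Y$. Fix an injection $\iota:\mu_{p_0}\to G$, and put $\phi=\phi_0\cdot(\iota\circ\psi)$.

The map $\phi$ is surjective, since it agrees with $\phi_0$ on the inertia groups at which $\phi_0$ ramifies. The non-trivial characters of the field $F$ which it cuts out have the form $\chi\psi^a$, where $\chi\neq1$ factors through $\phi_0$. All the corresponding central values are non-zero. The conductor-discriminant formula gives $|\mathrm{disc}\,F|\ll Y^{|G|(1-1/p_0)}$, and each $F$ arises a bounded number of times. Taking $Y$ to be a small multiple of $X^{a(G)}$ proves (1).

\subsection{Abelian varieties}
If $A$ is modular, then $L(A,s)$ is a product of $L$-functions of newforms of weight two. If $L(A,1)\neq0$, all their central values are non-zero. Theorem \ref{thm:main} gives the required fields $F$ with $L(A/F,1)\neq0$. The finiteness of $A(F)$ follows from \cite[Cor.~14.3]{Kato}. This proves Theorem \ref{thm:intro}. \qed

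\end{document}
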